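\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{main-theorem}{Theorem}
\newtheorem{main-cor}[main-theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{The number of arbitrarily small cuspidal eigenvalues\\ of a hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Otal and Rosas conjectured that a finite-area hyperbolic surface of genus $g\geq 2$ has at most $2g-3$ cuspidal eigenvalues in $(0,1/4]$, however many cusps it has. We solve the corresponding extremal problem for eigenvalues near zero. On surfaces of genus $g$ with any fixed number of cusps, at most $2g-2-\lceil\log_2 g\rceil$ cuspidal eigenvalues can tend to zero, and this number is attained with one cusp for every $g$. So near zero the conjectured bound is true, and it is sharp only in genus two.

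The logarithm comes from the poles of the Eisenstein series. When a surface with one cusp degenerates, the least possible number of poles converging to $s=1$ is one more than the greatest distance from the cusp in the dual graph. As an application, we prove the Otal--Rosas conjecture, with the improved bound, in a neighbourhood of every maximally degenerate surface.
\end{abstract}

\section{Introduction}

\subsection{Small eigenvalues and cusp forms}

Let $X$ be a complete, connected, oriented hyperbolic surface of finite area and type $(g,n)$, meaning that it has genus $g$ and $n\geq 1$ cusps. Let $\Delta\geq 0$ be its Laplacian. The continuous spectrum is $[1/4,\infty)$, and an eigenvalue is called {\em small} if it lies in $[0,1/4]$. Each cusp has a neighbourhood $\{x+iy: x\in\R/\Z,\ y>1\}$. There, an $L^2$ eigenfunction $u$ with eigenvalue $s(1-s)$, $1/2<s\leq 1$, has constant term
\begin{equation}\label{ct}
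\int_0^1u(x+iy)\,dx=c\,y^{1-s}.
\end{equation}
An eigenfunction whose constant terms all vanish is a {\em cusp form}, and its eigenvalue is {\em cuspidal}. The eigenfunctions orthogonal to the cusp forms are residues of Eisenstein series, and their eigenvalues are {\em residual}; see \cite[Chap.~6]{Iw}. We always count eigenvalues with multiplicity.

Otal and Rosas \cite{OR} proved that
\begin{equation}\label{or}
X\text{ has at most }2g-2+n\text{ small eigenvalues, including }0 .
\end{equation}
This is sharp even for eigenvalues near zero, as one sees by pinching a pants decomposition. They conjectured that, for $g\geq 2$, at most $2g-3$ of the small eigenvalues are cuspidal. This is the number of nonzero small eigenvalues that a closed surface of genus $g$ can have.

There are no small cuspidal eigenvalues when $g\leq 1$, by work of Huxley \cite{Hux} and Otal \cite{Ot}. For $g\geq 2$, Otal showed that each one has multiplicity at most $2g-3$. Zograf \cite{Zo} showed that they can be arbitrarily small. The work closest to ours is that of Mondal \cite{Mo}, who studied the limits of small cusp forms under degeneration and found unbounded open subsets of moduli space on which there are at most $2g-2$ of them. Surfaces with many cusps have many small eigenvalues \cite{HT}, and a lower bound for the number of residual ones on random surfaces is given in \cite[Thm.~14.7]{W}. To our knowledge, the best published bound that holds on all of moduli space is the bound $2g-3+n$ given by \eqref{or}, even if one counts only cuspidal eigenvalues near zero.

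\subsection{Degenerating surfaces and their graphs}\label{degen}

Every sequence $X_j$ of surfaces of type $(g,n)$ has a subsequence that converges in the Deligne--Mumford compactification; see \cite[Chap.~IV]{Hum}. Along it, a fixed and possibly empty collection of disjoint simple closed geodesics $e$ have lengths $\ell_e\to 0$. The components of their complement converge to finite-area surfaces $Y_v$, $v\in\V$, which together form a noded surface $Y$.

The {\em dual graph} $G$ of $Y$ has vertex set $\V$ and one edge for each pinched geodesic. It is connected, and may have loops and multiple edges. Put $M:=|\V|$. Exactly $M$ eigenvalues of $X_j$ tend to zero, counting $0$ itself (see Lemma \ref{low}), and we call them the {\em low} eigenvalues. For a vertex $o$, let $d(G,o)$ be the greatest distance in $G$ from $o$ to a vertex.

\subsection{Main results}

For $g\geq 2$ set
$$
\kappa(g):=2g-2-\lceil\log_2 g\rceil .
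$$

\begin{main-theorem}\label{main1}
Let $g\geq 2$.
\begin{enumerate}
\item For every $n\geq 1$ there is $\varepsilon(g,n)>0$ such that every surface of type $(g,n)$ has at most $\kappa(g)$ cuspidal eigenvalues below $\varepsilon(g,n)$.
\item For every $\varepsilon>0$ there is a surface of type $(g,1)$ with exactly $\kappa(g)$ small cuspidal eigenvalues, all of them below $\varepsilon$.
\end{enumerate}
\end{main-theorem}

We have $\kappa(2)=1$, and $\kappa(g)<2g-3$ for $g\geq 3$. With one cusp we can also give the exact answer at each boundary point of moduli space.

\begin{main-theorem}\label{main2}
Let $Y$ be a noded surface of type $(g,1)$, let $o$ be the vertex containing the cusp, and put $d=d(G,o)$.
\begin{enumerate}
\item If $X_j\to Y$ then, for all large $j$, at most $M-1-d$ low eigenvalues of $X_j$ are cuspidal. Equivalently, at least $d+1$ distinct poles of the Eisenstein series of $X_j$ converge to $s=1$.
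\item There is a sequence $X_j\to Y$ for which equality holds.
\end{enumerate}
\end{main-theorem}

Together with \eqref{or}, Theorem \ref{main1} gives the conjecture of Otal and Rosas near every maximally degenerate surface.

\begin{main-cor}\label{main3}
For $g\geq 2$ and $n\geq 1$ there is $\ell(g,n)>0$ with the following property. If a surface of type $(g,n)$ has a pants decomposition by geodesics shorter than $\ell(g,n)$, then it has at most $\kappa(g)\leq 2g-3$ cuspidal eigenvalues in $(0,1/4]$.
\end{main-cor}

We do not prove the full conjecture. For a general surface our bound does not cover the interval $[\varepsilon(g,n),1/4]$, and the constants $\varepsilon(g,n)$ and $\ell(g,n)$ come from compactness. It is natural to ask whether $\kappa(g)$ is the true bound on all of $(0,1/4]$.

\subsection{An interpretation on graphs}

Low eigenvalues are approximated by those of a weighted Laplacian $L$ on $G$; see Burger \cite{Bur}. Cusp forms then resemble eigenvectors vanishing at $o$. Such eigenvectors are orthogonal to $\delta_o,L\delta_o,\dots,L^d\delta_o$, and these vectors are independent because their supports grow. This is the familiar proof that a graph of diameter $d$ has at least $d+1$ distinct eigenvalues. It also gives the distance bound in the control theory of networks \cite{ZCC}. A graph with $2g-1$ vertices of degree at most three has $d\geq\log_2g+O(1)$, which explains the logarithm.

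The approximation alone proves neither direction of our theorems, since cuspidality is an exact condition. The lengths $\ell_e$ may tend to zero at unrelated rates, and a nonzero constant term may be far smaller than the error of approximation. For the upper bound we therefore use an exact Schur complement, holomorphic in $s$, and estimate each entry on its own scale. For the lower bound we adjust the lengths by a fixed point argument, in the spirit of the constructions of Colin de Verdi\`ere \cite{CdV} and Colbois and Colin de Verdi\`ere \cite{CC}.

\subsection{Outline}

Section 2 contains the estimates we need on collars and on low eigenfunctions. In section 3 we reduce the eigenvalue problem to a finite system of linear equations. In section 4 we count the solutions of such systems and obtain all of the upper bounds. Cusp forms are constructed in section 5. The examples of section 6 complete the proof of Theorem \ref{main1}.

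\section{Preliminaries}

\subsection{Basic definitions}

Fix a sequence $X=X_j\to Y$ as in section \ref{degen}. We suppress $j$ and take it to be large. The symbol $o(1)$ refers to $j\to\infty$, and implied constants are independent of $j$. We write $\lambda=s(1-s)$, where $s$ lies in a disc $D$ with centre $1$ and radius at most $1/10$. The disc is independent of $j$ and may be shrunk finitely many times. All estimates are uniform in $s\in D$. For $x>0$ we abbreviate
$$
[x]:=x^{2s-1}.
$$

The {\em collar} of a pinched geodesic of length $\ell$ is the cylinder $|\rho|\leq R$, $\theta\in\R/\Z$, with metric $d\rho^2+\ell^2\cosh^2\!\rho\,d\theta^2$, where $\ell\cosh R=1$. It is conformal to a flat cylinder of circumference $1$ and length
\begin{equation}\label{modulus}
\Lambda=\int_{-R}^R\frac{d\rho}{\ell\cosh\rho}=(1+o(1))\frac{\pi}{\ell}.
\end{equation}
The collars and the cusp regions $y>1$ are embedded and disjoint \cite[Chap.~4]{Bus}. Each is a domain in a quotient of the hyperbolic plane by a cyclic group, so
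\begin{equation}\label{quarter}
\|\nabla f\|^2\geq\tfrac14\|f\|^2\qquad\text{for $f\in H^1_0$ of a collar or a cusp region.}
\end{equation}

Removing the collars and cusp regions leaves compact connected surfaces $K_v$, $v\in\V$, whose boundary circles have length $1$. They are uniformly bi-Lipschitz to fixed surfaces. Thus, if $\beta_vf$ is the mean of $f$ over $K_v$,
\begin{equation}\label{poinc}
\|f-\beta_vf\|_{H^1(K_v)}\ll\|\nabla f\|_{L^2(K_v)},\qquad \|f\|_{H^{1/2}(\partial K_v)}\ll\|f\|_{H^1(K_v)}.
\end{equation}
Let $m_v$ be the area of $Y_v$ and $b_v$ the number of boundary circles of $K_v$. A cusp region has area $1$ and a half collar has area $1+o(1)$. Hence $\operatorname{area}(K_v)+b_v=m_v+o(1)$.

\subsection{Collars and cusps}

By \eqref{quarter}, the equation $\Delta u=\lambda u$ on a collar or cusp region has a unique $H^1$ solution with given boundary values in $H^{1/2}$, and it is holomorphic in $s$. Consider the complex bilinear form
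\begin{equation}\label{form}
\int(\nabla u\cdot\nabla u'-\lambda uu').
\end{equation}
On a cusp region, let $N(f,f')$ be its value on the solutions with boundary values $f$ and $f'$. On the collar of $e$, take solutions with boundary values $f$, $f'$ on one circle and $0$ on the other. Denote the value of \eqref{form} by $N(f,f')$ if $f$ and $f'$ are placed on the same circle, and by $T_e(f,f')$ if they are placed on opposite circles.

\begin{lemma}\label{collar}
As bilinear forms on $H^{1/2}(\R/\Z)$:
\begin{enumerate}
\item the forms $N$ are uniformly bounded, are nonnegative on real functions at $s=1$, and satisfy $N(1,f)=(s-1+o(1))\int f$;
\item $\|T_e\|\ll|[\ell_e]|$, and at $s=1$ we have $T_e(1,1)=-(1+o(1))\ell_e/\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f$ to a function supported within distance $1$ of its circle, with $H^1$ norm $O(\|f\|_{H^{1/2}})$, and correct it by an element of $H^1_0$ using \eqref{quarter}. This shows that the forms are bounded. Nonnegativity at $s=1$ is clear. By rotation invariance the forms are diagonal in Fourier series, and by Green's formula their values are boundary fluxes. In a cusp the solution with boundary value $1$ is $y^{1-s}$, so $N(1,1)=s-1$.

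On a collar the zero mode satisfies $(\cosh\rho\cdot u')'+\lambda\cosh\rho\cdot u=0$, an equation that does not involve $\ell$. In the variable $e^{-2|\rho|}$ each end is a regular singular point with exponents $s/2$ and $(1-s)/2$, and these do not differ by an integer. So there is a solution $Q$, holomorphic in $s$, such that as $\rho\to+\infty$
\begin{align*}
Q(\rho)&=e^{-s\rho}(1+o(1)),& Q'(\rho)&=-e^{-s\rho}(s+o(1)),\\
Q(-\rho)&=e^{(s-1)\rho}(\gamma(s)+o(1)),& Q'(-\rho)&=-e^{(s-1)\rho}((s-1)\gamma(s)+o(1)),
\end{align*}
with $\gamma$ holomorphic. At $s=1$ we have $Q(\rho)=\arctan e^{-\rho}$ and $\gamma(1)=\pi/2$. We may therefore assume $|\gamma|\gg1$ on $D$. The solution equal to $1$ at $-R$ and $0$ at $R$ is
$$
u(\rho)=\frac{Q(\rho)Q(-R)-Q(-\rho)Q(R)}{Q(-R)^2-Q(R)^2}.
$$
It follows that
$$
N(1,1)=-u'(-R)=s-1+o(1),\qquad T_e(1,1)=u'(R)=-\Bigl(\frac{2s-1}{\gamma(s)}+o(1)\Bigr)e^{-(2s-1)R}.
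$$
Since $e^{-R}\sim\ell/2$, this proves the claims for the zero mode.

For the mode $m\neq0$ use the flat coordinate $\tau\in[0,\Lambda]$. The equation becomes $u_{\tau\tau}=(4\pi^2m^2-\lambda\ell^2\cosh^2\!\rho)u$, and the coefficient has real part at least $36m^2$. Hence $|u|_{\tau\tau}\geq36m^2|u|$ in the sense of distributions. If $u(0)=0$ and $u(\Lambda)=1$, the maximum principle gives $|u(\tau)|\leq\sinh(6|m|\tau)/\sinh(6|m|\Lambda)$. So the flux $|u_\tau(0)|$ is at most $6|m|/\sinh(6|m|\Lambda)$. By \eqref{modulus}, the nonzero modes contribute $O(e^{-1/\ell})$ to $\|T_e\|$.
\end{proof}

\subsection{The low eigenfunctions}

In this subsection functions are real. On $\R^\V$ define
$$
|\xi|^2:=\sum_vm_v\xi_v^2,\qquad q(\xi):=\sum_e\frac{\ell_e}{\pi}(\xi_{e^+}-\xi_{e^-})^2,
$$
where $e^\pm$ are the ends of $e$. Write $\beta u=(\beta_vu)_v$. The next lemma is a form of the graph approximation in \cite{Bur}. We include the proof because we need relative errors on the whole low eigenspace.

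\begin{lemma}\label{low}
Exactly $M$ eigenvalues of $X$ tend to zero, and the rest of the spectrum is bounded away from zero. Let $\cL$ be the span of the low eigenfunctions. Then $\beta:\cL\to\R^\V$ is an isomorphism, and uniformly for $u\in\cL$,
\begin{equation}\label{lowest}
\|u\|^2=(1+o(1))|\beta u|^2,\qquad\|\nabla u\|^2=(1+o(1))\,q(\beta u).
\end{equation}
If $\psi$ is the indicator function of a cusp region adjoining $K_v$, then $\langle u,\psi\rangle=\beta_vu+o(\|u\|)$.
\end{lemma}

\begin{proof}
For $\xi\in\R^\V$ let $\tilde\xi$ equal $\xi_v$ on $K_v$ and on the adjoining cusp regions, and be harmonic on the collars. On a collar it is linear in $\tau$. So $\|\nabla\tilde\xi\|^2=(1+o(1))q(\xi)$ by \eqref{modulus}. On the half collar next to $K_v$ we have $\tilde\xi-\xi_v\ll|\xi|/\cosh\rho$, which gives $\|\tilde\xi\|^2=(1+o(1))|\xi|^2$. Next, \eqref{poinc}, \eqref{quarter} and a cutoff show that
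\begin{equation}\label{gap}
\|h\|\ll\|\nabla h\|\qquad\text{if $h\in H^1(X)$ and $\beta h=0$.}
\end{equation}
The first assertion now follows from the min-max principle.

For any $u\in H^1(X)$, the energy of $u$ on a collar is at least $\Lambda^{-1}$ times the square of the difference of its two boundary means. By \eqref{poinc}, these means are $\beta_{e^\pm}u+O(\|\nabla u\|)$. Since all $\ell_e\to0$, the triangle inequality gives
\begin{equation}\label{oneside}
q(\beta u)\leq(1+o(1))\|\nabla u\|^2.
\end{equation}
Now let $u\in\cL$, $\xi=\beta u$ and $h=u-\tilde\xi$. By \eqref{gap} and \eqref{oneside}, $\|h\|\ll\|\nabla u\|=o(\|u\|)$. This proves the first formula in \eqref{lowest}, the isomorphism, and the claim about $\psi$. Finally $\|\Delta u\|=o(\|\nabla u\|)$, so
$$
\|\nabla u\|^2=\langle\nabla u,\nabla\tilde\xi\rangle+\langle\Delta u,h\rangle\leq\|\nabla u\|\,\|\nabla\tilde\xi\|+o(\|\nabla u\|^2).
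$$
This is the inequality opposite to \eqref{oneside}.
\end{proof}

\section{Reduction to a finite system}

Let $G$ be any finite connected graph with positive edge lengths $\ell_e\to0$. The {\em weight} of a walk is the product of the lengths of its edges. Let $p_{vw}$ be the greatest weight of a walk from $v$ to $w$. Then
\begin{equation}\label{tri}
p_{vv}=1,\qquad p_{vx}p_{xw}\leq p_{vw},\qquad p_{vw}\to0\quad(v\neq w).
\end{equation}
For $v\neq w$, let $\ell_{vw}$ be the greatest length of an edge joining $v$ and $w$, and put $p'_{vw}:=\max_{x\neq v,w}p_{vx}p_{xw}$. An empty maximum is $0$. We have
\begin{equation}\label{maxp}
p_{vw}=\max(\ell_{vw},p'_{vw}).
\end{equation}

\begin{defn}\label{sys}{\rm
Let $S\subseteq\V$ be nonempty. A {\em system} on $(G,S)$ consists, for each $j$, of a $\V\times\V$ matrix $A(s)$ and row vectors $C^x(s)$, $x\in S$. They must be holomorphic on $D$, real for real $s$, and satisfy the following for some constants $m_v>0$ and $c>0$:
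\begin{enumerate}
\item $A_{vw}\ll|[p_{vw}]|$ and $C^x_w\ll|[p_{xw}]|$;
\item $A_{vv}=m_v(s-1)+O(|s-1|^2)+o(1)$ and $|C^x_x|\gg1$;
\item $A_{vw}(1)\leq-c\,p_{vw}+O(p'_{vw})$ for $v\neq w$.
\end{enumerate}
Let $\mathcal N(s)$ be the common kernel of $A(s)$ and all the $C^x(s)$. We say that the system {\em has $k$ solutions} if there are $\eta_j\to0$ with $\sum_{|s-1|<\eta_j}\dim\mathcal N(s)\geq k$ for all large $j$.}
\end{defn}

By \eqref{maxp}, condition (iii) is equivalent, after changing $c$, to
\begin{equation}\label{iii}
A_{vw}(1)\leq-c\,\ell_{vw}+O(p'_{vw})+o(p_{vw}).
\end{equation}

\begin{prop}\label{reduce}
Let $X_j\to Y$, and let $S$ be the set of vertices that contain a cusp of $X_j$. Suppose that each $X_j$ has at least $k$ low cuspidal eigenvalues. Then there is a system on $(G,S)$ with $k$ solutions.
\end{prop}

\begin{proof}
Let $\cH=\bigoplus_vH^1(K_v)$. Extend each element of $\cH$ to $X$ by solving $\Delta u=\lambda u$ on the collars and cusp regions. Then \eqref{form}, integrated over $X$, defines a symmetric bilinear form $B=B^0+T$ on $\cH$. Here $T$ collects the terms $T_e$, and $B^0$ collects the integrals over the $K_v$ and the terms $N$. The form $B^0$ is block diagonal. The kernel of $B$ is the space of $L^2$ eigenfunctions with eigenvalue $\lambda$.

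Write $\cH=\C^\V\oplus\cH_0$. The first summand is spanned by the indicator functions $1_v$ of the $K_v$, and $\cH_0=\ker\beta$. At $s=1$ the form $B^0$ is uniformly coercive on $\cH_0$, by \eqref{poinc} and Lemma \ref{collar}. It is bounded and holomorphic in $s$. After shrinking $D$, its restriction to $\cH_0$ therefore has a uniformly bounded block diagonal inverse $J$. Put
$$
\phi_v:=1_v-JB^0(1_v,\cdot),\qquad u_w:=\sum_{r\geq0}(-JT)^r\phi_w .
$$
The series converges because $\|T\|=o(1)$. We have $B^0(\phi_v,\cH_0)=0$, and $u_w$ is the unique element of $1_w+\cH_0$ with $B(u_w,\cH_0)=0$. Define
\begin{equation}\label{Adef}
A_{vw}:=B(u_w,1_v)=B(u_w,\phi_v)=B^0(\phi_w,\phi_v)+T(u_w,\phi_v).
\end{equation}
For $x\in S$, choose one cusp adjoining $K_x$, and let $C^x_w$ be the integral of $u_w$ over the horocycle that bounds it. The kernel of $B$ consists of the sums $\sum_w\xi_wu_w$ with $A\xi=0$, and a cusp form also satisfies $C^x\xi=0$ for all $x\in S$. It remains to check (i)--(iii).

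Expand $T$ as a sum over edges. The component of $u_w$ on $K_v$, and the entry $A_{vw}$, become sums over walks from $w$ to $v$. By Lemma \ref{collar}, a walk with $r$ edges and weight $\omega$ contributes $O(C_0^r|[\omega]|)$ for a fixed $C_0$. Deleting cycles from the walk leaves fewer than $M$ edges, and each deleted edge has length $o(1)$. So the sum over all walks is $O(|[p_{vw}]|)$, which is (i). In the same way, for $v\neq w$ and $s=1$, the walks through a third vertex contribute $O(p'_{vw})$. The other walks with at least two edges contribute $o(p_{vw})$.

By Lemma \ref{collar}(i), the functional $B^0(1_v,\cdot)$ has norm $O(|s-1|)+o(1)$. So does $\phi_v-1_v$. Hence $C_x^x=1+O(|s-1|)+o(1)$ and
$$
A_{vv}=s(s-1)\operatorname{area}(K_v)+b_v(s-1)+O(|s-1|^2)+o(1),
$$
which gives (ii). Finally, at $s=1$ an edge $e$ joining $v\neq w$ contributes $T_e(\phi_w,\phi_v)=-(1+o(1))\ell_e/\pi$ to \eqref{Adef}. This proves \eqref{iii}.
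\end{proof}

\section{Properties of systems}

\subsection{The distance bound}

\begin{prop}\label{distance}
If a system on $(G,S)$ has $k$ solutions and $o\in S$, then $k\leq M-1-d(G,o)$.
\end{prop}

\begin{proof}
Rescale by setting
$$
\hat A_{uw}:=[p_{ou}/p_{ow}]\,A_{uw},\qquad\hat C_w:=C^o_w/[p_{ow}].
$$
These functions are bounded, by (i) and \eqref{tri}. Pass to a subsequence along which $\hat A\to\mathsf A$ and $\hat C\to\mathsf C$ locally uniformly on $D$, and along which all the ratios $p_{ux}p_{xw}/p_{uw}$ converge.

For $u\neq w$ write $u\prec w$ if $p_{ou}p_{uw}/p_{ow}$ has a positive limit. By \eqref{tri} this relation is transitive, and $u\prec w$ implies $p_{ow}/p_{ou}\to0$. So it is a strict partial order, and $o$ is its least element. For $u\neq w$ we have $\mathsf A_{uw}=0$ unless $u\prec w$. Thus $\mathsf A$ is triangular. Its diagonal entries are $m_u(s-1)+O(|s-1|^2)$, so $\det\mathsf A$ vanishes to order exactly $M$ at $s=1$.

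Suppose that $u\prec w$ and that no vertex lies strictly between them. If $p_{ux}p_{xw}\asymp p_{uw}$ for a third vertex $x$, then both inequalities in
$$
p_{ou}p_{ux}p_{xw}\leq p_{ox}p_{xw}\leq p_{ow}
$$
are sharp up to constants, and $u\prec x\prec w$. This is excluded, so $p'_{uw}=o(p_{uw})$. By \eqref{maxp} and (iii),
\begin{equation}\label{cover}
u\text{ and }w\text{ are adjacent in }G,\qquad\text{and}\qquad\mathsf A_{uw}(1)<0 .
\end{equation}

Choose $v$ at distance $d(G,o)$ from $o$. Let $r$ be the greatest number of steps in a chain ending at $v$. Every chain with $r$ steps ending at $v$ starts at $o$, and each of its steps satisfies \eqref{cover}. In particular $r\geq d(G,o)$. Inverting the triangular matrix gives
$$
(\mathsf C\mathsf A^{-1})_v=\sum_{i\geq0}\ \sum_{u_0\prec\dots\prec u_i=v}\mathsf C_{u_0}\,
\frac{(-\mathsf A_{u_0u_1})\cdots(-\mathsf A_{u_{i-1}u_i})}{\mathsf A_{u_0u_0}\cdots\mathsf A_{u_iu_i}} .
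$$
The terms with $i<r$ have poles of order at most $r$ at $s=1$. Those with $i=r$ have poles of order $r+1$, and their leading coefficients are all positive multiples of $\mathsf C_o(1)\neq0$. So the sum has a pole of order exactly $r+1$.

Replace row $v$ of $\hat A$ by $\hat C$. By Cramer's rule, the determinant of the new matrix converges to $\det\mathsf A\cdot(\mathsf C\mathsf A^{-1})_v$, which vanishes to order exactly $M-1-r$ at $s=1$. The kernel of the new matrix contains a rescaled copy of $\mathcal N(s)$. Its determinant therefore vanishes at $s$ to order at least $\dim\mathcal N(s)$. Hurwitz's theorem gives $k\leq M-1-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
If the bound failed along a subsequence, Propositions \ref{reduce} and \ref{distance} would give a contradiction. So at least $d+1$ of the $M$ low eigenvalues are residual. With one cusp, \eqref{ct} shows that each residual eigenspace has dimension one. These eigenvalues therefore correspond to distinct poles.
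\end{proof}

\subsection{Removing vertices}

When there are many cusps, $M$ can be much larger than $2g$. The next result disposes of the extra vertices.

\begin{prop}\label{remove}
Suppose that a system on $(G,S)$ has $k$ solutions, and that $x\in S$ carries no loop. In each of the following cases there is a system on $(\tilde G,\tilde S)$ with $k$ solutions.
\begin{enumerate}
\item[(a)] The vertex $x$ has a single edge, of length $\ell_1$, leading to $y_1$. The graph $\tilde G$ is obtained by deleting $x$ and this edge, and $\tilde S=(S\setminus\{x\})\cup\{y_1\}$.
\item[(b)] The vertex $x$ has two edges, of lengths $\ell_1,\ell_2$, leading to $y_1,y_2$, and $S\neq\{x\}$. The graph $\tilde G$ is obtained by replacing $x$ and these edges with one edge of length $\ell:=\min(\ell_1,\ell_2)$ from $y_1$ to $y_2$, and $\tilde S=S\setminus\{x\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Quantities for $\tilde G$ carry a tilde. For $v,w\neq x$ we have
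\begin{equation}\label{compare}
p_{vw}\leq\tilde p_{vw},\qquad p_{xw}\leq\max_a\ell_a\tilde p_{y_aw},\qquad p_{vx}p_{xw}=o(\tilde p_{vw}).
\end{equation}
The first two are immediate. The third follows from the second and \eqref{tri}, because $\ell_a\ell_b=o(\tilde p_{y_ay_b})$ for all $a,b$.

Use the equation $C^x\xi=0$ to eliminate $\xi_x$. This replaces each row $Z$ by the row $Z^*$ with entries
$$
Z^*_w=Z_w-Z_xC^x_w/C^x_x\qquad(w\neq x).
$$
Forgetting $\xi_x$ embeds $\mathcal N(s)$ in the common kernel of the starred rows. It is therefore enough to build the new system from linear combinations of these rows.

By \eqref{compare}, the entries $A^*_{vw}$ and $(C^z)^*_w$ with $v,w,z\neq x$ satisfy (i) and (ii) on $\tilde G$. For $v\neq w$ they also satisfy
\begin{equation}\label{star}
A^*_{vw}(1)\leq-c\,\ell_{vw}+O(\tilde p'_{vw})+o(\tilde p_{vw}),
\end{equation}
where $\ell_{vw}$ refers to the edges of $G$. Let $E$ be the starred version of row $x$ of $A$. Since $A_{xx}(1)=o(1)$, we have, after decreasing $c$,
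\begin{equation}\label{E}
E_w\ll|[p_{xw}]|,\qquad E_w(1)\leq-c\,\ell_{xw}+O(p'_{xw}).
\end{equation}

In case (a), \eqref{star} is condition \eqref{iii} for $\tilde G$. Take $E/[\ell_1]$ as the row $C^{y_1}$. It satisfies (i) by \eqref{compare}. Since $p'_{xy_1}=o(\ell_1)$, its entry at $y_1$ is at most $-c+o(1)$ when $s=1$. This entry is bounded and holomorphic, so (ii) holds on a smaller disc.

In case (b) with $y_1=y_2$, the new edge is a loop and \eqref{star} again suffices. Suppose then that $y_1\neq y_2$. Add $[\ell/\ell_2]E$ to row $y_1$ of $A^*$, and add $[\ell/\ell_1]E$ to row $y_2$. By symmetry we need only check row $y_1$. From \eqref{compare},
$$
(\ell/\ell_2)\,p_{xw}\leq\max(\ell_1\tilde p_{y_1w},\ \ell\,\tilde p_{y_2w}).
$$
The right side is at most $\tilde p_{y_1w}$, so (i) is preserved. It is $o(1)$ for $w=y_1$, so (ii) is preserved. For $w\neq y_1,y_2$ it is at most $\tilde p'_{y_1w}+o(\tilde p_{y_1w})$, so \eqref{iii} holds for these entries. Lastly, \eqref{compare} gives $p'_{xy_2}\leq\ell_1\tilde p_{y_1y_2}+o(\ell_2)$. Hence by \eqref{E},
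$$
(\ell/\ell_2)E_{y_2}(1)\leq-c\,\ell+o(\tilde p_{y_1y_2}).
$$
Adding this to \eqref{star} proves \eqref{iii} for the pair $(y_1,y_2)$, with the new edge included.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem \ref{main1}(i)]
By compactness, it suffices to show that if $X_j\to Y$ and each $X_j$ has at least $k$ low cuspidal eigenvalues, then $k\leq\kappa(g)$. Take the system given by Proposition \ref{reduce}. Let $g_v$ be the genus of $Y_v$ and put $\chi_v:=2g_v-2+\deg v$, where a loop counts twice in the degree. Then
\begin{equation}\label{euler}
\sum_v\chi_v=2g-2 .
\end{equation}
Each $Y_v$ has negative Euler characteristic, so $S$ contains every vertex with $\chi_v\leq0$. As $g\geq2$, such a vertex has genus zero, has degree one or two, and carries no loop.

Apply Proposition \ref{remove} to vertices with $\chi_v\leq0$ for as long as possible. Each step preserves \eqref{euler}, keeps $S$ nonempty, and keeps every vertex with $\chi_v\leq0$ in $S$. We end with a graph, again called $G$, and a vertex $o\in S$ such that $\chi_o\geq0$ and $\chi_v\geq1$ for $v\neq o$.

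Put $d=d(G,o)$, and let $n_i$ be the number of vertices at distance $i$ from $o$. Set $h_0=\chi_o$. For $i\geq1$ let $h_i$ be the sum of $\chi_v-1$ over the vertices at distance $i$. With $h=\sum h_i$, equation \eqref{euler} reads $M+h=2g-1$. We have $\deg v\leq\chi_v+2$, and each $v\neq o$ has an edge leading towards $o$. Hence $n_{i+1}\leq2n_i+h_i$ for all $i\geq0$. Summing,
$$
2g-1=M+h\leq2^{d+1}-1+\sum_{i=0}^d2^{d-i}h_i\leq2^{d+1}-1+2^dh .
$$
Therefore $g\leq2^d(1+h/2)\leq2^{d+h}$. By Proposition \ref{distance},
$$
k\leq M-1-d=2g-2-(d+h)\leq\kappa(g).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
If the pants curves are short enough, then Lemma \ref{low} gives $2g-2+n$ eigenvalues below $\min(\varepsilon(g,n),1/4)$. By \eqref{or} there are no other small eigenvalues, and Theorem \ref{main1}(i) applies.
\end{proof}

\section{The construction of cusp forms}

In this section we prove Theorem \ref{main2}(ii). We may assume $d\geq1$. Let $V_i$ be the set of vertices at distance $i$ from $o$, and put
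$$
U_i:=V_0\cup\dots\cup V_i,\qquad\mu_i:=\sum_{v\in U_i}m_v .
$$
For each $v\in V_i$ with $i\geq1$, choose an edge $e_v$ joining $v$ to a vertex $v^-\in V_{i-1}$.

Take Fenchel--Nielsen coordinates for a pants decomposition containing the pinched curves. Fix the twists about the pinched curves, and give the coordinates of the other curves their values on $Y$. For small $t>0$ and $a\in[1,3]^{\V\setminus\{o\}}$, define $X(t,a)$ by
\begin{equation}\label{lengths}
\ell_{e_v}=\pi m_v\frac{\mu_{i-1}}{\mu_i}\,a_vt^i\quad(v\in V_i),\qquad\ell_e=t^{d+1}\quad\text{for every other edge }e.
\end{equation}
Then $X(t,a)\to Y$ as $t\to0$. Lemma \ref{low} applies along every sequence $(t_j,a_j)$ with $t_j\to0$, so all the estimates below are uniform in $a$.

\subsection{Separating the scales}

For $1\leq i\leq d+1$, let $W_i\subseteq\R^\V$ be the space of vectors that are constant on $U_{i-1}$. For $i\leq d$, let $Z_i$ be the orthogonal complement of $W_{i+1}$ in $W_i$ with respect to $|\cdot|$. It consists of the vectors that are constant on $U_{i-1}$, vanish outside $U_i$, and satisfy $\sum m_v\xi_v=0$. So a vector in $Z_i$ is determined by its coordinates on $V_i$.

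\begin{lemma}\label{scales}
For $1\leq i\leq d$ the surface $X(t,a)$ has exactly $|V_i|$ eigenvalues of order $t^i$. If $\cL_i$ is the span of their eigenfunctions, then $\beta(\cL_i)\to Z_i$ as $t\to0$.
\end{lemma}

\begin{proof}
By \eqref{lengths}, $q(\xi)\ll t^i|\xi|^2$ for $\xi\in W_i$. The edges $e_v$ with $v\in U_i\setminus\{o\}$ form a tree spanning $U_i$, so $q(\xi)\gg t^i\dist(\xi,W_{i+1})^2$ for all $\xi$. Since $\dim W_i-\dim W_{i+1}=|V_i|$, the first claim follows from \eqref{lowest} and the min-max principle.

The same inequalities show that unit vectors in $\beta(\R\oplus\cL_i\oplus\dots\oplus\cL_d)$ lie within $O(t^{1/2})$ of $W_i$, where $\R$ denotes the constants. The two spaces have the same dimension, so the first converges to the second. The inner product of $L^2$ converges to that of $|\cdot|$ by \eqref{lowest}. Taking orthogonal complements gives the second claim.
\end{proof}

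\subsection{Adjusting the lengths}

Let $\psi$ be the indicator function of the cusp region, and let $\psi_i$ be its orthogonal projection on $\cL_i$. By \eqref{ct}, a low eigenfunction is a cusp form if and only if it is orthogonal to $\psi$. Our aim is to make every $\psi_i$ an eigenfunction.

By Lemmas \ref{low} and \ref{scales}, $\beta\psi_i$ converges to the projection of $1_o/m_o$ on $Z_i$. That is,
\begin{equation}\label{proj}
\beta\psi_i\longrightarrow\frac{1_{U_{i-1}}}{\mu_{i-1}}-\frac{1_{U_i}}{\mu_i}.
\end{equation}
For $v\in V_i$ and small $t$ we may therefore define
$$
F_v(a):=\frac{\beta_v(\Delta\psi_i)}{t^i\,\beta_v(\psi_i)} .
$$
For fixed $t$ this is continuous in $a$. Indeed, the surfaces can be realized by metrics on one smooth surface that vary continuously with $a$ and agree in the cusp, and $\cL_i$ belongs to an isolated part of the spectrum.

\begin{lemma}\label{F}
As $t\to0$ we have $F_v(a)\to a_v$, uniformly in $a$.
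\end{lemma}

\begin{proof}
Let $f\in\cL$ satisfy $\beta f=1_v$. The three quantities $\|\Delta\psi_i\|$, $q(\beta\psi_i)$ and $q(1_v)$ are all $O(t^i)$. Polarizing the two formulas in \eqref{lowest}, we get
$$
m_v\beta_v(\Delta\psi_i)+o(t^i)=\langle\Delta\psi_i,f\rangle=\langle\nabla\psi_i,\nabla f\rangle=q(\beta\psi_i,1_v)+o(t^i).
$$
Every edge at $v$ other than $e_v$ has length $O(t^{i+1})$. So by \eqref{proj} and \eqref{lengths},
$$
q(\beta\psi_i,1_v)=\frac{\ell_{e_v}}{\pi}\bigl(\beta_v\psi_i-\beta_{v^-}\psi_i\bigr)+o(t^i)=-\frac{m_va_vt^i}{\mu_i}+o(t^i).
$$
Since $\beta_v\psi_i\to-1/\mu_i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
For small $t$, Lemma \ref{F} shows that the continuous map $a\mapsto(2+a_v-F_v(a))_v$ sends the cube $[1,3]^{\V\setminus\{o\}}$ to itself. By Brouwer's theorem there is a point $a$ with $F_v(a)=2$ for all $v$.

On this surface $X(t,a)$, the function $\Delta\psi_i-2t^i\psi_i$ lies in $\cL_i$ and is annihilated by $\beta_v$ for every $v\in V_i$. By Lemma \ref{scales}, these functionals separate the points of $\cL_i$ when $t$ is small. Hence $\Delta\psi_i=2t^i\psi_i$.

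The orthogonal complement of $\psi_i$ in $\cL_i$ is now invariant under $\Delta$ and orthogonal to $\psi$. It is therefore spanned by $|V_i|-1$ cusp forms. In total we obtain
$$
\sum_{i=1}^d(|V_i|-1)=M-1-d
$$
cusp forms. The remaining low eigenvalues $0,2t^d,\dots,2t$ are residual. Letting $t\to0$ gives the required sequence.
\end{proof}

\section{Examples}

\subsection{Binary trees}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Let $d=\lceil\log_2g\rceil$. Start with the complete rooted binary tree of depth $d-1$, and give two children to $g-2^{d-1}$ of its leaves. The result has $g$ leaves, $2g-1$ vertices and depth $d$. Attach a loop at each leaf, and place the cusp at the root. This is the dual graph of a pants decomposition of a surface of type $(g,1)$.

Theorem \ref{main2}(ii) gives surfaces with $2g-1$ arbitrarily small eigenvalues, exactly $2g-2-d=\kappa(g)$ of which are cuspidal. By \eqref{or} these surfaces have no other small eigenvalues.
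\end{proof}

For small genus, the sharp bound compares with the conjectured one as follows.
$$
\begin{array}{c|cccccccc}
g&2&3&4&5&6&7&8&9\\ \hline
2g-3&1&3&5&7&9&11&13&15\\
\kappa(g)&1&2&4&5&7&9&11&12
\end{array}
$$

\subsection{Chains}

At the other extreme, take vertices $v_0,\dots,v_{2g-2}$ with the cusp at $v_0$. Join $v_i$ to $v_{i+1}$ by two edges when $i$ is even and by one edge when $i$ is odd, and attach a loop at $v_{2g-2}$. This is again the graph of a pants decomposition of type $(g,1)$, and now $d=M-1$. By Theorem \ref{main2}(i) and \eqref{or}, a surface on which these curves are short enough has no small cuspidal eigenvalue, whatever the twists and the ratios of the lengths. Its Eisenstein series has $2g-1$ distinct poles in $(1/2,1]$, the largest number possible.

\end{document}
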